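\documentclass[11pt,parskip=half]{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setenumerate[1]{label={(\arabic*)}}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\TopX}{\Top{\,\Downarrow\,}X}
\newcommand{\SetX}{\Set{\,\Downarrow\,}X}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fz}{\mathfrak{z}}

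\title{A direct proof of the descent theorem for topological lax comma categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the characterisation, due to Clementino, Hofmann and Prezado, of the effective descent morphisms in \(\TopX\), where \(X\) is a topological \(\bigwedge\)-semilattice whose binary infima preserve smallest convergence points. The only result of descent theory that it uses is that surjections of sets are effective for descent. It also shows that their hypothesis of effective descent in \(\Fam(X)\) is a necessary condition, so that the characterisation extends to all morphisms.
\end{abstract}

\section*{Introduction}

Effective descent in lax comma categories of ordered sets was investigated in \cite{CN23,CJ25,CP25}. Clementino, Hofmann and Prezado \cite{CHP26} carried this investigation over to topological spaces, and described the effective descent morphisms by a lifting condition on convergent ultrafilters. The purpose of this note is to prove their theorem by more elementary means.

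We write \(U\) for the ultrafilter functor on sets, \(\dot{x}\) for the principal ultrafilter at \(x\), and \(\leadsto\) for convergence. A T0-space \(X\) carries its \emph{natural order}, in which \(x\leq y\) means \(\dot{x}\leadsto y\). An object \((A,\alpha)\) of the \emph{lax comma category} \(\TopX\) is a continuous map \(\alpha\colon A\to X\), and a morphism \(f\colon(A,\alpha)\to(B,\beta)\) is a continuous map with \(\alpha\leq\beta\cdot f\). With sets and functions in place of spaces and continuous maps one obtains the category of families \(\Fam(X)=\SetX\).

The space \(X\) is a \emph{topological \(\bigwedge\)-semilattice} if its order is complete and all the maps \(\bigwedge\colon X^I\to X\) are continuous. Its \emph{binary infima preserve smallest convergence points} if there is a function \(\sigma\colon UX\to X\) such that
\[
  \fx\leadsto x\iff\sigma(\fx)\leq x
  \qquad\text{and}\qquad
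  \sigma(U{\wedge}(\fz))=\sigma(U\pi_1(\fz))\wedge\sigma(U\pi_2(\fz))
\]
for all \(x\in X\), \(\fx\in UX\) and \(\fz\in U(X\times X)\). For such \(X\), \cite[Theorem~3.9]{CHP26} determines which morphisms are effective for descent in \(\TopX\) among those that are so in \(\Fam(X)\), and \cite[Theorem~3.11]{CHP26} treats all morphisms when \(X\) is a frame.

The proof in \cite{CHP26}, the only one we know of, embeds \(\TopX\) in the pseudopullback \(\Top\times_{\Set}\Fam(X)\). It draws on the preservation argument of \cite{CN23}, on descent theorems for pullbacks of categories \cite{CJ25,Nun18}, on the reflection theorem of \cite{JT94} and, for frames, on descent theory in \(\Fam(X)\) \cite{Pre23,CP25}. The two implications are then obtained by separate ultrafilter computations, one of which has four cases.

In Section~\ref{sec:data} we dispense with the pseudopullback and these theorems by writing down the descent data. Once \(f\) is effective for descent in \(\Top\), it remains only to ask whether certain explicit maps of ordered sets are isomorphisms. Section~\ref{sec:continuity} contains two short lemmas. The first is a continuity criterion which serves for both implications and removes the case analysis. The second says that descent data on a single fibre are automatically continuous.

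Section~\ref{sec:descent} deduces the characterisation, in Theorems~\ref{thm:main} and~\ref{thm:frame}. The first of these is stronger than \cite[Theorem~3.9]{CHP26}, since it shows that \(\TopX\to\Fam(X)\) preserves effective descent morphisms. This is the point singled out in \cite{CHP26} as the obstacle to a complete characterisation. We settle it only under the above hypothesis on \(\sigma\).

Although we do not invoke the results of these papers, we use several of their ideas. The use of the constant map \(\bot\) comes from \cite{CN23}; see also \cite{NP24}. The fibrewise description of descent in \(\Fam(X)\) and the calculation for frames are from \cite{Pre23,CP25}. The inequality and the test object in the last two paragraphs of the proof of Theorem~\ref{thm:main} are those of \cite{CHP26}, and go back to the ordered case in \cite{CP25}.

\section{Descent data}
\label{sec:data}

We fix a morphism \(f\colon(A,\alpha)\to(B,\beta)\) of \(\TopX\) for the rest of the paper. In this section the T0-space \(X\) needs only a bottom element \(\bot\) and continuous binary infima.

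For a space \(C\) over \(B\), with structure map \(g\colon C\to B\), and a function \(\gamma\colon C\to X\), put
\[
  \alpha\sqcap\gamma\colon A\times_BC\longrightarrow X,\qquad
  (a,c)\longmapsto\alpha(a)\wedge\gamma(c).
\]
This function is continuous whenever \(\gamma\) is. If \(g\colon(C,\gamma)\to(B,\beta)\) is a morphism of \(\TopX\), then \((A\times_BC,\alpha\sqcap\gamma)\) is its pullback along \(f\), by the universal property of \(\wedge\).

Recall that the \emph{descent data} for \(f\) are the algebras for the monad induced by the pullback functor \(f^*\) and its left adjoint. The morphism \(f\) is \emph{effective for descent} if \(f^*\) is monadic, that is, if the comparison functor into descent data is an equivalence. Explicitly, a descent datum in \(\Top\) is a continuous map \(p\colon D\to A\) with a continuous action \(A\times_BD\to D\), \((a,d)\mapsto a*d\), such that
\[
  p(a*d)=a,\qquad p(d)*d=d,\qquad a*(a'*d)=a*d.
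\]
Morphisms are continuous maps over \(A\) which preserve the action. The comparison functor \(K\) is given by \(KC=A\times_BC\), with \(a*(a',c)=(a,c)\), and by \(Kh=1\times_Bh\).

The functor \(\TopX\to\Top\) is faithful and preserves pullbacks. Hence a descent datum in \(\TopX\) is a descent datum \(D\) in \(\Top\) together with a continuous \(\delta\colon D\to X\) for which \(p\) and the action are morphisms:
\begin{equation}
  \label{eq:datum}
  \delta(d)\leq\alpha(p(d)),\qquad \alpha(a)\wedge\delta(d)\leq\delta(a*d).
\end{equation}
A morphism \((D,\delta)\to(D',\delta')\) is a morphism \(k\colon D\to D'\) with \(\delta\leq\delta'\cdot k\), and the comparison functor is \(K_X(C,\gamma)=(KC,\alpha\sqcap\gamma)\).

The next two definitions do not require continuity. A \emph{weight} on \(C\) is a function \(\gamma\colon C\to X\) with \(\gamma\leq\beta\cdot g\). A function \(\delta\colon A\times_BC\to X\) is \emph{compatible} if it satisfies \eqref{eq:datum} for \(D=KC\), that is, if
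\[
  \delta(a,c)\leq\alpha(a),\qquad\alpha(a)\wedge\delta(a',c)\leq\delta(a,c)
\]
whenever \(f(a)=f(a')=g(c)\). With the pointwise orders, we have a monotone map
\[
  \Phi_C\colon\{\text{weights on }C\}\longrightarrow
  \{\text{compatible functions on }A\times_BC\},\qquad
  \gamma\longmapsto\alpha\sqcap\gamma.
\]
We denote by \(\Phi_C^{\mathrm{cts}}\) its restriction to the continuous functions on both sides.

\begin{proposition}
  \label{prop:reduction}
  The morphism \(f\) is effective for descent
  \begin{enumerate}
  \item in \(\TopX\) if and only if it is so in \(\Top\) and every \(\Phi_C^{\mathrm{cts}}\) is an order isomorphism;
  \item in \(\Fam(X)\) if and only if it is so in \(\Set\) and every \(\Phi_C\) is an order isomorphism.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We prove (1); omitting the topologies from the descriptions above and from this proof gives (2).

  Suppose that \(K_X\) is an equivalence. We have \(K_X(C,\bot)=(KC,\bot)\), and the inequality required of a morphism is vacuous when its domain carries \(\bot\). Thus \(K\) is fully faithful. For every descent datum \(D\) in \(\Top\), the pair \((D,\bot)\) satisfies \eqref{eq:datum}, and an isomorphism \((D,\bot)\cong K_X(C,\gamma)\) gives \(D\cong KC\). For both implications we may therefore assume that \(K\) is an equivalence.

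  Every descent datum in \(\TopX\) is then isomorphic to some \((KC,\delta)\) with \(\delta\) continuous and compatible, and every morphism \(KC\to KC'\) is \(Kh\) for a unique \(h\colon C\to C'\) over \(B\). If \(\gamma'\) is a continuous weight on \(C'\), then \(\gamma'\cdot h\) is one on \(C\), and
  \[
    (\alpha\sqcap\gamma')\cdot Kh=\alpha\sqcap(\gamma'\cdot h).
  \]
  Hence \(K_X\) is fully faithful if and only if \(\alpha\sqcap\gamma\leq\alpha\sqcap(\gamma'\cdot h)\) always implies \(\gamma\leq\gamma'\cdot h\). As \(h\) may be an identity, this says that every \(\Phi_C^{\mathrm{cts}}\) reflects the order. Likewise, \((KC,\delta)\cong K_X(C',\gamma')\) if and only if \(\delta=\alpha\sqcap(\gamma'\cdot h)\) for some homeomorphism \(h\colon C\to C'\) over \(B\). So \(K_X\) is essentially surjective if and only if every \(\Phi_C^{\mathrm{cts}}\) is surjective.
\end{proof}

When \(C\) is a point \(b\) of \(B\), we identify \(A\times_BC\) with the subspace \(f^{-1}(b)\) and write \(\Phi_b\). This map sends \(x\leq\beta(b)\) to the function \(a\mapsto\alpha(a)\wedge x\). The definitions of weight and compatibility involve one point of \(C\) at a time, so
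\begin{equation}
  \label{eq:product}
  \Phi_C=\prod_{c\in C}\Phi_{g(c)}.
\end{equation}

\section{Continuity}
\label{sec:continuity}

\begin{center}
  \emph{Henceforth \(X\) is a topological \(\bigwedge\)-semilattice\\ whose binary infima preserve smallest convergence points.}
\end{center}

Extend each function \(\varphi\colon S\to X\) to ultrafilters by \(\widehat{\varphi}=\sigma\cdot U\varphi\colon US\to X\). Then
\[
  \widehat{\varphi}(\dot{s})=\varphi(s),\qquad
  \widehat{\varphi\cdot h}=\widehat{\varphi}\cdot Uh,\qquad
  \widehat{\varphi\wedge\psi}=\widehat{\varphi}\wedge\widehat{\psi},
\]
where the last rule is the hypothesis on \(\sigma\), applied to \(\fz=U\langle\varphi,\psi\rangle(\fs)\) for \(\fs\in US\). It follows that a constant function extends to the same constant, and that \(\varphi\leq\psi\) implies \(\widehat{\varphi}\leq\widehat{\psi}\). If \(S\) is a space, \(\varphi\) is continuous if and only if
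\[
  \widehat{\varphi}(\fs)\leq\varphi(s)\quad\text{whenever }\fs\leadsto s.
\]
The set of \emph{lifts} of an ultrafilter convergence \(\fb\leadsto b\) in \(B\) is
\[
  L(\fb,b)=\{\fa\in UA\mid Uf(\fa)=\fb\text{ and }\fa\leadsto a\text{ for some }a\in f^{-1}(b)\}.
\]
The first lemma turns the computation of \cite[Lemma~3.8]{CHP26} into a necessary and sufficient condition.

\begin{lemma}
  \label{lem:criterion}
  Let \(g\colon C\to B\) be continuous and let \(\gamma\colon C\to X\) be a function. Then \(\alpha\sqcap\gamma\) is continuous if and only if
  \begin{equation}
    \label{eq:criterion}
    \widehat{\alpha}(\fa)\wedge\widehat{\gamma}(\fc)\leq\gamma(c)
    \quad\text{for all }\fc\leadsto c\text{ in }C\text{ and all }\fa\in L(Ug(\fc),g(c)).
  \end{equation}
\end{lemma}

\begin{proof}
  Ultrafilters \(\fa\in UA\) and \(\fc\in UC\) are the projections of some \(\fd\in U(A\times_BC)\) exactly when \(Uf(\fa)=Ug(\fc)\). Indeed, in that case \(f[S]\) meets \(g[T]\) for all \(S\in\fa\) and \(T\in\fc\), so the sets \(S\times_BT\) form a filter base, and any ultrafilter containing them will do. Such a \(\fd\) converges to \((a,c)\) if and only if \(\fa\leadsto a\) and \(\fc\leadsto c\). Continuity of \(\alpha\sqcap\gamma\) therefore means that
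  \[
    \widehat{\alpha}(\fa)\wedge\widehat{\gamma}(\fc)\leq\alpha(a)\wedge\gamma(c)
  \]
  whenever \(\fa\leadsto a\) and \(\fc\leadsto c\) have the same image in \(B\). This is equivalent to \eqref{eq:criterion}, since \(\widehat{\alpha}(\fa)\leq\alpha(a)\).
\end{proof}

The relevance of the next property was recognised in \cite[Lemma~3.5]{CHP26}, where it appears as a condition. Under our hypothesis it always holds.

\begin{lemma}
  \label{lem:automatic}
  For each \(b\in B\), every compatible function \(\theta\colon f^{-1}(b)\to X\) is continuous. Thus \(\Phi_b^{\mathrm{cts}}=\Phi_b\).
\end{lemma}

\begin{proof}
  Let \(\fa\leadsto a\) in \(f^{-1}(b)\). Since \(\theta\leq\alpha\) on the fibre and \(\alpha\) is continuous, \(\widehat{\theta}(\fa)\leq\alpha(a)\). By compatibility, the function \(\alpha(a)\wedge\theta(-)\) lies below the constant \(\theta(a)\). Therefore
  \(\widehat{\theta}(\fa)=\alpha(a)\wedge\widehat{\theta}(\fa)\leq\theta(a)\).
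\end{proof}

\section{Effective descent}
\label{sec:descent}

We can now prove the characterisation. Taking condition~\ref{it:fam} as a hypothesis gives \cite[Theorem~3.9]{CHP26}.

\begin{theorem}
  \label{thm:main}
  Let \(X\) be a topological \(\bigwedge\)-semilattice whose binary infima preserve smallest convergence points. The effective descent morphisms of \(\TopX\) are exactly the morphisms \(f\colon(A,\alpha)\to(B,\beta)\) such that
  \begin{enumerate}
  \item\label{it:top} \(f\) is effective for descent in \(\Top\);
  \item\label{it:fam} \(f\) is effective for descent in \(\Fam(X)\);
  \item\label{it:lift} whenever \(\fb\leadsto b\) in \(B\) and \(w\leq\widehat{\beta}(\fb)\) in \(X\),
    \[
      w=\bigvee_{\fa\in L(\fb,b)}w\wedge\widehat{\alpha}(\fa).
    \]
  \end{enumerate}
  In the presence of \ref{it:top}, condition~\ref{it:fam} says that every \(\Phi_b\) is an order isomorphism.
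\end{theorem}

\begin{proof}
  Condition~\ref{it:top} is necessary by Proposition~\ref{prop:reduction}, so assume it. Then \(f\) is surjective, for otherwise the monadic functor \(f^*\) would send some inclusion \(\varnothing\to\{b\}\) to an isomorphism. Surjections are effective for descent in \(\Set\) (see \cite{JT94}), so Proposition~\ref{prop:reduction} and \eqref{eq:product} give the last assertion of the theorem.

  Since \(\Phi_b=\Phi_b^{\mathrm{cts}}\) by Lemma~\ref{lem:automatic}, condition~\ref{it:fam} is necessary too, and we assume it as well. Every \(\Phi_C\) is now an order isomorphism which preserves continuity. By Proposition~\ref{prop:reduction}, \(f\) is effective for descent in \(\TopX\) if and only if, for all weights \(\gamma\) on all spaces over \(B\),
  \begin{equation}
    \label{eq:reflect}
    \alpha\sqcap\gamma\text{ continuous}\implies\gamma\text{ continuous}.
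  \end{equation}

  Suppose that \ref{it:lift} holds and that \(\alpha\sqcap\gamma\) is continuous. For \(\fc\leadsto c\) we have \(\widehat{\gamma}(\fc)\leq\widehat{\beta}(Ug(\fc))\), so \ref{it:lift} and Lemma~\ref{lem:criterion} yield
  \[
    \widehat{\gamma}(\fc)
    =\bigvee_{\fa\in L(Ug(\fc),g(c))}\widehat{\gamma}(\fc)\wedge\widehat{\alpha}(\fa)
    \leq\gamma(c).
  \]
  Thus \(\gamma\) is continuous.

  Conversely, suppose that \eqref{eq:reflect} holds. Let \(\fb\leadsto b\) and \(w\leq\widehat{\beta}(\fb)\), and let \(v\) be the supremum in \ref{it:lift}, so that \(v\leq w\leq\beta(b)\). Declare a subset of \(C=B+\{\star\}\) open if it omits \(\star\) or its intersection with \(B\) belongs to \(\fb\). The ultrafilter convergences in \(C\) are \(\fb\leadsto\star\) and the trivial ones \(\dot{c}\leadsto c\). Extend \(1_B\) to a continuous map \(g\colon C\to B\) by \(g(\star)=b\), and extend \(w\wedge\beta\) to a weight \(\gamma\) on \(C\) by \(\gamma(\star)=v\). Then \(\widehat{\gamma}(\fb)=w\wedge\widehat{\beta}(\fb)=w\). Condition~\eqref{eq:criterion} is automatic for trivial convergences, and holds for \(\fb\leadsto\star\) by the definition of \(v\). So \(\alpha\sqcap\gamma\) is continuous, and hence so is \(\gamma\). This gives \(w=\widehat{\gamma}(\fb)\leq\gamma(\star)=v\), which proves \ref{it:lift}.
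\end{proof}

For a frame, condition~\ref{it:fam} follows from the other two, and we recover \cite[Theorem~3.11]{CHP26}.

\begin{theorem}
  \label{thm:frame}
  Let \(X\) be as in Theorem~\ref{thm:main}, and suppose that its natural order is a frame. Then \(f\) is effective for descent in \(\TopX\) if and only if it is so in \(\Top\) and
  \begin{equation}
    \label{eq:frame}
    \widehat{\beta}(\fb)=\bigvee_{\fa\in L(\fb,b)}\widehat{\alpha}(\fa)
    \quad\text{whenever }\fb\leadsto b\text{ in }B.
  \end{equation}
\end{theorem}

\begin{proof}
  Every \(\fa\in L(\fb,b)\) satisfies \(\widehat{\alpha}(\fa)\leq\widehat{\beta}(\fb)\). So \eqref{eq:frame} is the case \(w=\widehat{\beta}(\fb)\) of \ref{it:lift}, and it implies the other cases by distributivity. It remains to see that \eqref{eq:frame} makes each \(\Phi_b\) an order isomorphism. Applied to \(\dot{b}\leadsto b\), it gives \(\beta(b)=\bigvee_{f(a)=b}\alpha(a)\), because \(\widehat{\alpha}(\fa)\leq\alpha(a)\) when \(\fa\leadsto a\). Hence, for \(x\leq\beta(b)\) and compatible \(\theta\colon f^{-1}(b)\to X\),
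  \[
    \bigvee_{a}\alpha(a)\wedge x=x,\qquad
    \alpha(a)\wedge\bigvee_{a'}\theta(a')=\bigvee_{a'}\alpha(a)\wedge\theta(a')=\theta(a),
  \]
  with \(a,a'\) ranging over \(f^{-1}(b)\). Thus \(\theta\mapsto\bigvee_a\theta(a)\) is a monotone inverse of \(\Phi_b\).
\end{proof}

We end with the spaces to which these theorems apply. In \cite[Proposition~3.12]{CHP26} the hypothesis on \(X\) is verified for continuous lattices by means of the duality of stably compact spaces. A direct calculation works for every complete lattice which is \emph{meet-continuous}, meaning that each \(x\wedge-\) preserves directed suprema. This class contains all continuous lattices \cite{GHK+03} and all frames. The \emph{lower topology} has the sets \({\uparrow}u\) as subbasic closed sets, and its natural order is the given order.

\begin{proposition}
  \label{prop:lower}
  A meet-continuous complete lattice \(X\) with the lower topology satisfies the hypothesis of Theorem~\ref{thm:main}, with \(\sigma(\fx)=\bigvee\{u\in X\mid{\uparrow}u\in\fx\}\).
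\end{proposition}

\begin{proof}
  The inverse image of \({\uparrow}u\) under \(\bigwedge\colon X^I\to X\) is the closed set \(({\uparrow}u)^I\), so infima are continuous. The set \(J(\fx)=\{u\mid{\uparrow}u\in\fx\}\) is down-closed and directed, and \(\fx\leadsto x\) if and only if \(x\) is an upper bound of it. This gives the formula for \(\sigma\). For \(\fz\in U(X\times X)\) and \(J_i=J(U\pi_i(\fz))\),
  \[
    J(U{\wedge}(\fz))=J_1\cap J_2=\{u_1\wedge u_2\mid u_1\in J_1,\ u_2\in J_2\},
  \]
  and by meet-continuity this set has supremum \((\bigvee J_1)\wedge(\bigvee J_2)\).
\end{proof}

Write \(v\lll u\) if every subset with supremum above \(u\) has an element above \(v\). A completely distributive lattice is a frame in which \(u=\bigvee\{v\mid v\lll u\}\) for all \(u\) \cite{Ran53}. In terms of the closed subspaces \(A_u=\alpha^{-1}({\uparrow}u)\) and \(B_u=\beta^{-1}({\uparrow}u)\), we obtain \cite[Theorem~3.16]{CHP26}.

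\begin{corollary}
  For \(X\) completely distributive, with the lower topology, \(f\) is effective for descent in \(\TopX\) if and only if it is so in \(\Top\) and, for all \(v\lll u\), every ultrafilter convergence in \(B_u\) is the image under \(f\) of one in \(A_v\).
\end{corollary}

\begin{proof}
  Given \(\fb\leadsto b\), consider the down-closed set \(T=\{t\in X\mid A_t\in\fa\text{ for some }\fa\in L(\fb,b)\}\). By Proposition~\ref{prop:lower}, the equality in \eqref{eq:frame} says that \(u\leq\bigvee T\) whenever \(B_u\in\fb\). Now \(u\leq\bigvee T\) if and only if every \(v\lll u\) belongs to \(T\). Since \(A_v\) and \(B_u\) are closed, this is the stated condition.
\end{proof}

\begin{example}
  Condition~\ref{it:fam} cannot be dropped from Theorem~\ref{thm:main}. Let \(X\) be the five-element lattice with three atoms \(x,y,z\), with the lower topology. Let \(\alpha\) be the inclusion of the discrete space \(A=\{x,y,z\}\), and consider \(f\colon(A,\alpha)\to(1,\top)\). Condition~\ref{it:top} holds because \(f\) has a continuous section, and \ref{it:lift} holds because every element of \(X\) is a supremum of atoms. However, the compatible function with values \(x,y,\bot\) is not of the form \(\alpha\wedge w\), since \(w\geq x\) and \(w\geq y\) force \(w=\top\).
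\end{example}

\end{document}
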